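\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{case}{Case}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Trichotomy and even-wheel goodness\\ of trees and sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:}
Let $W_m$ be the wheel with $m$ spokes, where $m\ge 4$ is even. A conjecture of Chen, Zhang, and Zhang (2004), in the form given by Hafidh and Baskoro, states that
\[
r(T_n,W_m)=2n-1
\]
for every $n$-vertex tree $T_n$ of maximum degree at most $n-m+2$. We show that the conjecture is false, and we find asymptotically the order from which it becomes true. It holds for all large $n\ge(1+\varepsilon)(m/2)^{3/2}$, while for large $m$ it fails whenever $2m\le n\le(1-\varepsilon)(m/2)^{3/2}$. The proof rests on a trichotomy for sparse graphs and applies to connected graphs with at most $n+n^{0.01}-2$ edges. For $m\ge 6$ and large $n\ge m^2/4$, it determines the Ramsey number of every such graph versus $W_m$ to within one.
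\end{quote}

\section{Introduction}

Which trees have the smallest possible Ramsey number against a given graph? A standard way to approach this question is to sort trees by their parts of low degree. A path is \emph{suspended} if its internal vertices have degree $2$, and an \emph{end-edge} is an edge containing a leaf. Burr, Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{Burr1982} used the fact that a large tree has a long suspended path, many disjoint end-edges, or many end-edges at one vertex. Zhang and Chen~\cite{ZC} recently gave the following version of this trichotomy for sparse graphs, and applied it to Ramsey numbers versus disjoint cliques.

\begin{lemma}[Zhang and Chen~\cite{ZC}]\label{ZClemma}
Let $n\ge q\ge 3$, $s\ge 2$, and $\ell\ge 1$. A connected graph with $n$ vertices and $n+\ell-2$ edges that is not a star has a suspended path of order $q$, or $s$ disjoint end-edges, or at most $(q-2)(2s+3\ell-8)+1$ vertices that are not leaves.
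\end{lemma}

We apply this method to wheels. The \emph{Ramsey number} $r(G,H)$ is the least $N$ for which every red-blue coloring of the edges of $K_N$ has a red $G$ or a blue $H$. The \emph{wheel} $W_m$ consists of a cycle $C_m$ and a further vertex, the \emph{center}, joined to the whole cycle. If $m$ is even and $G$ is connected with $n$ vertices, then $r(G,W_m)\ge 2n-1$. When equality holds, $G$ is called \emph{$W_m$-good}.

Baskoro, Surahmat, Nababan, and Miller~\cite{BSNM} treated trees versus $W_4$ and suggested that all trees other than stars are good for even wheels. Chen, Zhang, and Zhang~\cite{CZZ} found exceptions for $W_6$, and conjectured that a tree is $W_m$-good as long as its maximum degree is not too large. Hafidh and Baskoro~\cite{HB} made the degree condition explicit. We follow the formulation in~\cite{CBTW}.

\begin{conjecture}[Chen, Zhang, and Zhang~\cite{CZZ}; Hafidh and Baskoro~\cite{HB}]\label{conj}
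Let $m\ge 4$ be even and $n\ge m-1$. Every tree $T_n$ with $\Delta(T_n)\le n-m+2$ satisfies $r(T_n,W_m)=2n-1$.
\end{conjecture}

Work on this conjecture has largely proceeded one wheel at a time. The wheel $W_6$ is treated in~\cite{CZZ,CZZ2}, and $W_8$, for trees of large maximum degree, in~\cite{HB,CBTW}.

For a fixed wheel, some older results are also relevant. Write $m=2k$, and let $\beta(G)$ be the largest integer such that every vertex of $G$ lies in an independent set of that size. In a tree with $\Delta(T_n)\le n-2k+2$, every vertex has at least $2k-3$ nonneighbors, and these induce a forest. Hence the hypothesis of Conjecture~\ref{conj} implies $\beta(T_n)\ge k$.

\begin{theorem}[Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS82,EFRS89}]\label{old}
For fixed $k$ and sufficiently large $n$, every tree $T_n$ satisfies
\[
r(T_n,K_{1,k})\le n+\max\{0,k-\beta(T_n)\}
\quad\text{and}\quad
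r(T_n,K_{1,k,k})\le 2r(T_n,K_{1,k})-1\,.
\]
\end{theorem}

Huang, Zhang, and Chen~\cite{HZC} extended the first inequality to sparse graphs, and Li~\cite{Li} extended the second to all complete multipartite graphs. Since $W_{2k}\subseteq K_{1,k,k}$, Theorem~\ref{old} gives Conjecture~\ref{conj} for fixed $m$ and large $n$. This route, however, needs $n$ to be exponential in $m$. Indeed, if $k$ and $n$ are large and $2n\le 1.1^k$, then coloring each edge of $K_{2n-1}$ red with probability $1/5$ typically gives no blue $K_{k,k}$ and no vertex of red degree at least $n/2$. It is therefore natural to ask how large $n$ really has to be.

Our main result shows that a little more than $k^{3/2}$ is enough.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an $n_0$ with the following property. Let $k\ge 2$ and $n\ge\max\{n_0,(1+\varepsilon)k^{3/2}\}$. Let $G$ be a connected graph with $n$ vertices and $n+\ell-2$ edges, where $1\le\ell\le n^{0.01}$, and put $\beta=\beta(G)$.
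\begin{enumerate}[(1)]
\item If $\beta\ge k$, then $r(G,W_{2k})=2n-1$.
\item If $\beta<k$ and $k\ge 3$, then $r(G,W_{2k})\le 2n-1+k-\beta$. Equality holds if $k$ divides $n-1-\beta$, and the bound exceeds the true value by at most one if $n\ge k^2$.
\end{enumerate}
\end{theorem}

Part (2) improves on Theorem~\ref{old} even for trees and fixed $k$, where that theorem gives $2n-1+2(k-\beta)$. Our second result shows that neither the exponent $3/2$ nor the leading constant can be lowered. The \emph{balanced double star} of order $n$ is the tree with two adjacent vertices of degrees $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$.

\begin{theorem}\label{sharp}
Let $\varepsilon>0$, let $k$ be sufficiently large, and let $4k\le n\le(1-\varepsilon)k^{3/2}$. Then the balanced double star $T_n$ satisfies $\Delta(T_n)\le n-2k$ and $r(T_n,W_{2k})\ge 2n$.
\end{theorem}

The two theorems together give the following answer.

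\begin{corollary}
Conjecture~\ref{conj} is false. If $n(m)$ is the least integer such that its assertion holds for all $n\ge n(m)$, then
\[
n(m)=(1+o(1))\left(\frac m2\right)^{3/2}
\]
as $m\to\infty$ through the even integers.
\end{corollary}

We do not decide the individual cases with $n<2m$, or those with $n$ very close to the threshold.

The proof of Theorem~\ref{main} follows the three-case scheme of~\cite{ZC}, but two difficulties arise because the wheel grows with $n$. First, the star case requires pairs of vertices with no common neighbor in a graph of maximum degree less than $k$. Simple counting finds them only when $n$ is about $k^2$ or larger. Call two vertices \emph{far} if they are nonadjacent and have no common neighbor. The following lemma is the source of the threshold $k^{3/2}$.

\begin{lemma}\label{far}
For every $0<\varepsilon<1$ there are $\delta>0$ and $N_0$ with the following property. If $k\ge 2$ and $N\ge\max\{N_0,(1+\varepsilon)k^{3/2}\}$, then every $C_{2k}$-free graph $F$ with $N$ vertices and $\Delta(F)\le k$ has at least $\delta N^2$ far pairs.
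\end{lemma}

Second, we would need Lemma~\ref{ZClemma} with both $q$ and $s$ larger than $\sqrt n$, where its bound exceeds $n$. We therefore ask for many short suspended paths in place of one long path, as Krivelevich~\cite{Kriv} did for trees.

\begin{lemma}\label{tri}
Let $n\ge 3$ and $s,\ell\ge 1$. A connected graph with $n$ vertices and $n+\ell-2$ edges has $s$ disjoint suspended paths of order $5$, or $s$ disjoint end-edges, or at most $15(s+\ell)$ vertices that are not leaves.
\end{lemma}

In Section~\ref{section2} we prove Lemma~\ref{far} and show that it is sharp, which yields Theorem~\ref{sharp}. Section~\ref{section3} contains the proof of Lemma~\ref{tri}. Section~\ref{section4} collects the remaining tools, and Section~\ref{section5} proves Theorem~\ref{main}.

We close with some notation. We write $|G|$, $e(G)$, and $\Delta(G)$ for the order, size, and maximum degree of $G$. Disjoint subgraphs are always vertex-disjoint. In a red-blue coloring, a vertex set is \emph{$D$-red} if each of its vertices has at most $D$ blue neighbors in it. Logarithms are natural, and asymptotic estimates are uniform in $k$, $\ell$, and the graphs involved. We use the Azuma--Hoeffding inequality~\cite{AS} in the following form. If $0\le X_i\le w_i$ for constants $w_i$, then
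\begin{equation}\label{azuma}
\Pr\Big(\Big|\sum_i\big(X_i-\mathbb E[X_i\mid X_1,\dots,X_{i-1}]\big)\Big|\ge\lambda\Big)\le 2\exp\Big(-\frac{\lambda^2}{2\sum_i w_i^2}\Big).
\end{equation}

\section{Far pairs in graphs without $C_{2k}$}\label{section2}

\begin{proof}[Proof of Lemma~\ref{far}]
Suppose that the lemma fails for some $\varepsilon$. Then there is a sequence of graphs $F$ satisfying its hypotheses, with $N\to\infty$, that have $o(N^2)$ far pairs. At most $k^2$ other vertices lie within distance two of any vertex, so
\[
(1-o(1))\sqrt N\le k\le N^{2/3}.
\]

For each pair of vertices with a common neighbor, fix one such neighbor and call it the \emph{label} of the pair. All but $o(N^2)$ pairs are labeled. A vertex is the label of at most $k^2/2$ pairs, and at most $k$ of these contain any given vertex.

Discard the at most $N^{0.9}$ vertices that are the label of more than $N^{1.1}$ pairs. After discarding another $o(N)$ vertices, the labeled pairs among the remaining vertices form a graph $\Gamma$ of minimum degree $(1-o(1))N$. The labels of its edges need not lie in $V(\Gamma)$.

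Call a path or cycle of $\Gamma$ \emph{proper} if its vertices and the labels of its edges are all distinct. A proper cycle of length $k$ gives a $C_{2k}$ in $F$, so it suffices to find one. We first set aside some labels for making connections, in the manner of the reservoir method~\cite{RRS}. Put $p=\varepsilon/12$ and $\eta=p^3/10$.

\begin{claim}\label{reservoir}
There is a set $R\subseteq V(F)$ such that at most $\varepsilon N^2/8$ edges of $\Gamma$ have their label in $R$, and any $u,w\in V(\Gamma)$ are joined in $\Gamma$ by at least $\eta N^2$ walks $uyzw$ whose three labels lie in $R$.
\end{claim}

\begin{proof}
Let $R_1$ and $R_2$ be independent random sets, each containing every vertex of $F$ independently with probability $p$. Consider $M$ labeled objects, with each label used at most $\mu$ times. By~\eqref{azuma}, the number of them with label in $R_i$ lies between $pM/2$ and $3pM/2$, except with probability at most $2\exp(-p^2M/(8\mu))$. We apply this $O(N^2)$ times, always with $M/\mu=\Omega(N^{1/3})$. Thus all the following estimates hold simultaneously with positive probability.

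First, at most $3pN^2/4$ edges have their label in $R_i$, for $i=1,2$. Second, for each $u$, the set $Y_u$ of vertices joined to $u$ by an edge with label in $R_1$ has at least $(1-o(1))pN/2$ elements. Given such an $R_1$, for all $u,w$ at least $p^2N^2/5$ pairs $(y,z)\in Y_u\times Y_w$ are edges of $\Gamma$. Third, at least $p^3N^2/10$ of these pairs have their label in $R_2$. We take $R=R_1\cup R_2$.
\end{proof}

Let $L=\lceil\log N\rceil$, and write $k=\sum_{i=1}^q(L_i+3)$ with $L\le L_i\le 2L+3$. Then $q=o(k)$. We choose $q$ \emph{segments} one after another, where the $i$th segment is a path of length $L_i$ with no label in $R$. Each segment after the first is attached at once to the path built so far by a \emph{link}, which is a path of length $3$ with all labels in $R$. We attach at the two ends alternately, and a last link closes the cycle. It remains to show that every choice can be made so that the result is proper.

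At any moment, let $S$ be the set of vertices and labels used so far, so that $|S|\le 2k$. Call an edge of $\Gamma$ \emph{blocked} if its label has been used as a vertex or as a label of a link. In particular, every edge with label in $S\cap R$ is blocked. The number of blocked edges is at most
\[
kN^{1.1}+3qk^2=o(N^2).
\]
Hence only $o(N)$ vertices meet more than $\eta N/10$ blocked edges. Call these vertices \emph{overloaded}.

To choose a segment, delete from $\Gamma$ the overloaded vertices, the vertices in $S$, and the edges with label in $R\cup S$. The labels of earlier segments account for at most
\[
\frac{k^3}{2}\le\frac{N^2}{2(1+\varepsilon)^2}\le\Big(\frac12-\frac\varepsilon4\Big)N^2
\]
edges. Thus at least $(\varepsilon/8-o(1))N^2$ edges remain, and they contain a subgraph of minimum degree at least $\varepsilon N/10$. In this subgraph a proper path of length $L_i$ can be built one edge at a time, since each step excludes only $O(Lk)=o(N)$ neighbors.

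Now let $u$ and $w$ be two ends that are to be linked. Both belong to the last three segments. Neither was overloaded when its segment was chosen, and $S$ has gained only $O(L)$ elements since then. So each of them meets at most $\eta N/10+O(Lk)$ blocked edges. Among the walks $uyzw$ in Claim~\ref{reservoir}, at most $(\eta/5+o(1))N^2$ therefore use a blocked edge, and $O(kN)$ have $y$ or $z$ in $S$.

Finally, suppose that two of $y$, $z$, and the three labels coincide. Then $z$ equals or is adjacent in $F$ to the label of $uy$, or $y$ equals or is adjacent in $F$ to the label of $zw$. This excludes another $O(kN)$ walks. Some walk remains, and it is a suitable link. We obtain a proper cycle of length $k$, a contradiction.
\end{proof}

All our lower bounds come from one coloring, of the kind used in~\cite{CZZ,HB}.

\begin{lemma}\label{lower}
Let $G$ be connected with $n$ vertices. If $F$ is a $C_{2k}$-free graph with $\Delta(F)\le k-1$ whose complement does not contain $G$, then $r(G,W_{2k})\ge|F|+n$.
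\end{lemma}

\begin{proof}
Take a set $B$ of $n-1$ new vertices. Color blue the edges of $F$ and all edges between $V(F)$ and $B$, and color the rest red. There is no red $G$. A blue $W_{2k}$ centered in $B$ would give a $C_{2k}$ in $F$. The blue neighborhood of a vertex of $F$ consists of $B$, which spans no blue edge, and at most $k-1$ other vertices. Its blue cycles therefore have length at most $2k-2$.
\end{proof}

The graph $F$ in the next proof is a partial blow-up of the polarity graph of Erd\H{o}s and R\'enyi (see~\cite{ERS}).

\begin{proof}[Proof of Theorem~\ref{sharp}]
Since $n\ge 4k$, we have $\Delta(T_n)=\lceil n/2\rceil\le n-2k$. By the prime number theorem, there is a prime $q=(1-o(1))\sqrt k$ with $q^2+q+1\le k-1$. Consider the $q^2+q+1$ points of the projective plane over $\mathbb F_q$, with orthogonality given by the standard bilinear form on $\mathbb F_q^3$. Each point is orthogonal to $q+1$ points, and any two points, equal or not, are orthogonal to a common point.

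Assign $n$ vertices to the points as evenly as possible. For each point, declare one of its vertices \emph{special}. Let two distinct vertices be adjacent in $F$ if their points are orthogonal and at least one of the two vertices is special. Then
\[
\Delta(F)\le(q+1)\Big\lceil\frac{n}{q^2+q+1}\Big\rceil\le\frac nq+q+1\le k-1
\]
for large $k$. There are at most $k-1$ special vertices and they meet every edge, so $F$ has no $C_{2k}$.

Given distinct vertices $u$ and $w$, take the special vertex of a point orthogonal to both of their points. Either it is a common neighbor of $u$ and $w$, or it is one of them and they are adjacent. Thus $F$ has no far pair. The two centers of a spanning double star in the complement of $F$ would be a far pair. Lemma~\ref{lower} now gives $r(T_n,W_{2k})\ge 2n$.
\end{proof}

\noindent\textbf{Remark}. The construction works for every prime power. With $q=4$, $k=26$, and $n=105$, it shows that the balanced double star of order $105$ is a counterexample to Conjecture~\ref{conj} for $W_{52}$.

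\section{The trichotomy lemma with short suspended paths}\label{section3}

The argument below is the counting argument of Zhang and Chen~\cite{ZC}, with a different last step.

\begin{proof}[Proof of Lemma~\ref{tri}]
Let $G$ be the graph, and assume that the first two alternatives fail. If $G$ is a cycle, then $n<5s$. If $G$ is a star, there is nothing to prove. So suppose that it is neither.

Let $G'$ be obtained by deleting the leaves of $G$. It is connected and has $|G'|+\ell-2$ edges. Split $V(G')$ into the set $X$ of neighbors of leaves, the set $Y$ of other vertices of degree at least $3$, and the set $Z$ of remaining vertices, which have degree $2$ in both $G$ and $G'$. Since there are no $s$ disjoint end-edges, $|X|<s$. Summing degrees in $G'$ gives
\[
|X|+3|Y|+2|Z|\le 2(|X|+|Y|+|Z|+\ell-2),
\]
so $|Y|\le|X|+2\ell-4$ and $|X|+|Y|\le 2s+2\ell$.

The components of $G[Z]$ are paths. Replacing each of them by an edge or a loop turns $G'$ into a multigraph on $X\cup Y$ with $|X|+|Y|+\ell-2$ edges. Hence $G[Z]$ has at most $2s+3\ell$ components. Cut each component into paths of order $5$ and a remainder of at most four vertices. Fewer than $s$ paths of order $5$ arise, and therefore
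\[
|G'|\le(2s+2\ell)+5s+4(2s+3\ell)\le 15(s+\ell).\qedhere
\]
\end{proof}

\section{Additional lemmas}\label{section4}

We need three classical results. The first is an immediate consequence of Hall's theorem.

\begin{lemma}[Hall~\cite{Hall}]\label{Hall}
Consider a bipartite graph with two parts of size $s$. Suppose that each vertex of the first part has at most $x$ nonneighbors in the second, and each vertex of the second has at most $y$ nonneighbors in the first. If $x+y\le s$, then there is a perfect matching.
\end{lemma}

\begin{lemma}[Bondy and Simonovits~\cite{BS}]\label{BS}
For $k\ge 2$, a $C_{2k}$-free graph on $N$ vertices has at most $100kN^{1+1/k}$ edges.
\end{lemma}

\begin{lemma}[Erd\H{o}s and Gallai~\cite{EG}]\label{EG}
A graph with $N$ vertices and more than $(j-1)N/2$ edges contains a path with $j$ edges.
\end{lemma}

From now on, $G$ is a connected graph with $n$ vertices and $n+\ell-2$ edges. By growing a spanning tree from any chosen vertex, we can order $V(G)$ so that each vertex has at most $\ell$ earlier neighbors. To embed a subgraph of $G$ \emph{greedily} is to place its vertices in this order, each on an unoccupied vertex joined in red to the images of its neighbors already placed. In a $D$-red set, at most $\ell D$ unoccupied vertices are unavailable at each step. We may therefore prescribe disjoint target sets for different classes of vertices, provided that each target set exceeds its class in size by at least $\ell D$. We may also prescribe the image of the first vertex.

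The next lemma handles the first two cases of the trichotomy. It is a variant of a packing argument of G\"orlich and \.Zak~\cite{GZ}.

\begin{lemma}\label{absorb}
Suppose that $G$ has an independent set $I$ of at least $(\ell+3)D$ vertices of degree at most $2$, with pairwise disjoint neighborhoods. Then every $D$-red set of $n$ vertices contains a red $G$.
\end{lemma}

\begin{proof}
Embed $G-I$ greedily, and let $Y$ be the set of the $|I|$ unoccupied vertices. Join $u\in I$ to $y\in Y$ if $y$ is red to the images of all neighbors of $u$. Each $u$ misses at most $2D$ vertices of $Y$. Since the neighborhoods are disjoint, each $y$ misses at most $D$ vertices of $I$. Lemma~\ref{Hall} completes the embedding.
\end{proof}

The last lemma describes the colorings that we have to consider.

\begin{lemma}\label{structure}
Let $n$ be sufficiently large, $2\le k\le n^{2/3}$, $\ell\le n^{0.01}$, and $2n-1\le N\le 2n+k$. If a coloring of $K_N$ has no red $G$ and no blue $W_{2k}$, then its vertex set can be partitioned into two $n^{0.94}$-red sets, each of size at least $n-n^{0.94}$.
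\end{lemma}

\begin{proof}
We have $kN^{1/k}=O(n^{2/3})$, as is seen by treating $k\le\log N$ and $k>\log N$ separately. No blue neighborhood contains a blue $C_{2k}$, so Lemma~\ref{BS} shows that
\begin{equation}\label{sparse}
\text{every blue neighborhood spans $O(n^{5/3})$ blue edges.}
\end{equation}

\begin{claim}\label{bigdegree}
Some vertex has blue degree at least $n-n^{0.8}$.
\end{claim}

\begin{proof}
Suppose not. Then all red degrees are at least $n+n^{0.8}-2$, and any two vertices have at least $n^{0.8}$ common red neighbors. Select each vertex independently with probability $n^{-0.3}$. By~\eqref{azuma}, we can obtain in this way a set $R$ of at most $3n^{0.7}$ vertices that contains at least $n^{0.5}/2$ common red neighbors of every pair. Every vertex has at least $n$ red neighbors outside $R$.

There is also a red $K_{2\ell}$. If all blue degrees are below $n^{0.9}$, this follows from Tur\'an's theorem. Otherwise, by~\eqref{sparse}, some set of at least $n^{0.9}$ vertices has average blue degree $O(n^{0.77})$, and we apply Tur\'an's theorem to that set.

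Suppose that $G$ has a cycle, and let $K$ be the graph that remains after repeatedly deleting leaves. Let $S$ be the set of vertices of degree at least $3$ in $K$, or a single vertex if $K$ is a cycle. Since $e(K)=|K|+\ell-2$, we have $|S|\le 2\ell$, and $K-S$ consists of at most $3\ell$ paths. Map $S$ into the red clique. Embed each path in order, keeping all its vertices but the last outside $R$. Map the last one to an unoccupied vertex of $R$ that is red to the images of both its neighbors. This is possible because at most $5\ell$ vertices of $R$ are used.

The rest of $G$, or all of $G$ if it is a tree, can now be added one leaf at a time. This gives a red $G$, a contradiction.
\end{proof}

Take $\lceil n-n^{0.8}\rceil$ blue neighbors of the vertex in Claim~\ref{bigdegree}, and delete those with more than $D_0=n^{0.85}$ blue neighbors in this set. By~\eqref{sparse}, we are left with a $D_0$-red set $A_0$ with $n-D_0\le|A_0|\le n$. Let $B_0$ be its complement. Put $s=\lceil n^{0.87}\rceil$, so that $\ell D_0=o(s)$.

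\begin{claim}\label{fewred}
There are $O(sn)$ red edges between $A_0$ and $B_0$.
\end{claim}

\begin{proof}
By Lemma~\ref{tri}, $G$ has $s$ disjoint suspended paths of order $5$ or at least $s$ leaves.

In the first case, take a maximal family of disjoint red paths of order $3$ with their ends in $A_0$ and their middle vertex in $B_0$. If the family has at least $s$ members, map the interiors of the $s$ suspended paths onto $s$ of them. Each remaining vertex of $G$ has at most one neighbor in these interiors, and only $n-s$ vertices in all are to be placed in $A_0$. So the embedding can be finished greedily, a contradiction. Hence the family covers fewer than $3s$ vertices. After they are removed, each vertex of $B_0$ has at most one red neighbor in $A_0$, and the claim follows.

In the second case, let $H$ be the set of vertices of $A_0$ of red degree at least $n-1$. Delete $s$ leaves from $G$, and let $X$ be the set of their neighbors. If $|H|\ge 2s$, choose $H'\subseteq H$ of size $|X|+\lceil\ell D_0\rceil$. Embed the remaining graph greedily, with $X$ in $H'$ and the other vertices in $A_0\setminus H'$. By the definition of $H$, the deleted leaves can then be restored, a contradiction. Hence $|H|<2s$. Each vertex of $A_0\setminus H$ has at most $2D_0$ red neighbors in $B_0$, and the claim follows again.
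\end{proof}

By Claim~\ref{fewred}, some vertex of $A_0$ is blue to all but $O(s)$ vertices of $B_0$. So by~\eqref{sparse}, each of $A_0$ and $B_0$ spans $O(sn)$ blue edges. If a vertex has $x$ blue neighbors in $A_0$ and $y$ in $B_0$, then $xy=O(sn)$ by~\eqref{sparse} and Claim~\ref{fewred}. Thus $\min\{x,y\}\le C\sqrt{sn}$ for an absolute constant $C$.

Simultaneously move to the other part every vertex with more than $C\sqrt{sn}$ blue neighbors in its own part. Only $O(\sqrt{sn})$ vertices move, and afterwards every vertex has $O(\sqrt{sn})$ blue neighbors in its own part. Since $\sqrt{sn}=o(n^{0.94})$, this is the required partition.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section5}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\varepsilon<1$. Put $t=\max\{0,k-\beta\}$, and note that $t<k\le n^{2/3}$.

The lower bounds follow from Lemma~\ref{lower}. An edgeless $F$ on $n-1$ vertices gives $r(G,W_{2k})\ge 2n-1$. Now let $t\ge 1$. If $k$ divides $n-1-\beta$, let $F$ be a disjoint union of copies of $K_k$ on $n-1+t$ vertices. A copy of $G$ in its complement would use at least $k-(t-1)=\beta+1$ vertices of each clique, contrary to the definition of $\beta$. Hence $r(G,W_{2k})\ge 2n-1+t$. If $t\ge 2$ and $n\ge k^2$, there is a disjoint union of copies of $K_k$ and $K_{k-1}$ on $n-2+t$ vertices. The same argument then gives $r(G,W_{2k})\ge 2n-2+t$.

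For the upper bound, let $N=2n-1+t$, and suppose that some coloring of $K_N$ has no red $G$ and no blue $W_{2k}$. Put
\[
D=n^{0.94}\quad\text{and}\quad s=\lceil n^{0.96}\rceil,
\]
so that $\ell D=o(s)$. Lemma~\ref{structure} gives a partition into $D$-red sets $A$ and $B$, each of size at least $n-D$. Write
\[
|A|=n-1+a\quad\text{and}\quad|B|=n-1+b,\qquad\text{where } a\ge b.
\]
Then $a+b=t+1$, so $a\ge 1$ and $|A|\ge n$. We consider the three alternatives of Lemma~\ref{tri} in turn.

\begin{case}
$G$ has $s$ disjoint suspended paths of order $5$.
\end{case}

The middle vertices of these paths satisfy the hypothesis of Lemma~\ref{absorb}. So $A$ contains a red $G$, a contradiction.

\begin{case}
$G$ has $s$ disjoint end-edges.
\end{case}

Now the leaves of these edges satisfy the hypothesis of Lemma~\ref{absorb}, and we reach the same contradiction.

\begin{case}
$G$ has at most $15(s+\ell)$ vertices that are not leaves.
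\end{case}

We first locate a large star. As in~\cite{KSS}, we combine a random embedding with a matching argument for the leaves.

\begin{claim}\label{bigstar}
Some vertex of $G$ is adjacent to at least $s$ leaves.
\end{claim}

\begin{proof}
Let $w(u)$ be the number of leaves adjacent to $u$, and suppose that $w(u)<s$ for all $u$. Fix $A'\subseteq A$ with $|A'|=n$. Embed the vertices that are not leaves greedily in $A'$, choosing each image uniformly among the at least $n/2$ available vertices.

For $y\in A'$, let $Z_y$ be the sum of $w(u)$ over all $u$ whose image is a blue neighbor of $y$. Given the earlier choices, each image is a blue neighbor of $y$ with probability at most $2D/n$. Since $\sum w(u)\le n$ and $\sum w(u)^2\le sn$, inequality~\eqref{azuma} gives
\[
\Pr(Z_y>n/4)\le 2\exp\big(-n/(50s)\big)=o(1/n).
\]
So there is an embedding with $Z_y\le n/4$ for all $y$.

Join each leaf to the unoccupied vertices of $A'$ that are red to the image of its neighbor. The two parts of this bipartite graph have the same size $(1-o(1))n$. Each leaf misses at most $D$ vertices, and each unoccupied vertex misses at most $n/4$ leaves. Lemma~\ref{Hall} gives a red $G$, a contradiction.
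\end{proof}

Let $c$ be a vertex as in Claim~\ref{bigstar}, and let $G_0$ be obtained from $G$ by deleting the leaves adjacent to $c$. Then $|G_0|\le n-s$. For a vertex $v$ of $K_N$, let $M(v)$ be its blue neighborhood within its own part, let $d(v)=|M(v)|$, and let $\rho(v)$ be the number of its red neighbors in the other part.

\begin{claim}\label{degrees}
We have $a+\rho(v)\le d(v)\le k-1$ for $v\in A$, and $b+\rho(v)\le d(v)\le k-1$ for $v\in B$.
\end{claim}

\begin{proof}
We can embed $G_0$ greedily in the part containing $v$, with $c$ on $v$. If $v$ had red degree at least $n-1$, this would extend to a red $G$. The red degree of $v\in A$ is $n-2+a-d(v)+\rho(v)$, and similarly for $v\in B$. This proves the lower bounds. They imply that $\rho(v)\le 2D$ for every $v$.

Suppose that $M(v)$ contains distinct vertices $u_1,\dots,u_k$, with indices taken cyclically. For each $i$, all but at most $6D$ vertices of the other part are blue to $v$, $u_i$, and $u_{i+1}$. Choosing distinct such vertices gives a blue $W_{2k}$ centered at $v$, a contradiction.
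\end{proof}

In particular, both parts have $n+O(k)$ vertices, both are $k$-red, and $\rho(v)\le k$ for $v\in A$. Call $v\in A$ \emph{useful} if it has a set $\Phi$ of $\lceil 3n^{0.7}\rceil$ red neighbors in $A$, each of which has at most
\[
\frac{d(v)\rho(v)}{2n^{0.7}}
\]
blue neighbors in $M(v)$.

\begin{claim}\label{manyuseful}
At least $n/(4\log n)$ vertices of $A$ are useful.
\end{claim}

\begin{proof}
Suppose first that $\rho(x)\le k/\log n$ for some $x\in B$. Let $F$ be the blue graph induced by the blue neighbors of $x$ in $A$. It has no $C_{2k}$, its maximum degree is less than $k$, and $|F|\ge n-k\ge(1+\varepsilon/2)k^{3/2}$. By Lemma~\ref{far}, it has $\Omega(n^2)$ far pairs. At most $\rho(x)k^2=o(n^2)$ of them have a common blue neighbor in $A\setminus V(F)$. Hence $\Omega(n)$ vertices $v\in A$ have $\Omega(n)$ red neighbors in $A$ with no blue neighbor in $M(v)$. These vertices are useful.

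Otherwise there are at least $|B|k/\log n$ red edges between $A$ and $B$. As $\rho\le k$ on $A$, at least $n/(4\log n)$ vertices $v\in A$ have $\rho(v)\ge k/(2\log n)$. Fix such a $v$. The blue degrees within $A$ of the vertices of $M(v)$ sum to at most $d(v)k$. So all but at most $n/2$ vertices of $A$ have at most $2d(v)k/n$ blue neighbors in $M(v)$. Since $2k/n\le\rho(v)/(2n^{0.7})$ for large $n$, the vertex $v$ is useful.
\end{proof}

\begin{claim}\label{usefuldegree}
Every useful vertex $v$ satisfies $d(v)\ge a+\beta-1$.
\end{claim}

\begin{proof}
Suppose not, and put $j=d(v)-a+1$. Then $1\le j\le\beta-1$ and $j\le d(v)<k$.

Let $Q$ be the set of nonneighbors of $c$ in $G$, other than $c$ itself. We show that $Q$ contains an independent set $I$ of size $j$ that meets at most $2n^{0.7}$ edges. At most $e(G)-\deg_G(c)=|Q|+\ell-1$ edges meet $Q$. If $|Q|\le n^{0.7}$, then any independent $j$-subset of $Q$ will do, and one exists because $j\le\beta-1$. If $|Q|>n^{0.7}$, then at least $|Q|/3$ vertices of $Q$ have degree at most $3$. They contain an independent set of size at least $|Q|/12\ge k$, and any $j$ of its vertices meet at most $3k$ edges.

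Embed $G_0$ greedily with $c$ on $v$, the neighbors of $I$ in $\Phi$, and all other vertices in $A\setminus(\Phi\cup M(v))$. This is possible because $\ell k\le n^{0.7}$ and $|G_0|\le n-s$.

Now choose an injection $f\colon I\to M(v)$ uniformly at random. Move each $u\in I$ to $f(u)$ if $f(u)$ is red to the images of all neighbors of $u$. Since $I$ is independent, we still have a red copy of $G_0$. Each edge meeting $I$ prevents a move with probability at most $\rho(v)/(2n^{0.7})$. Hence, for some $f$, at least $j-\rho(v)$ vertices are moved into $M(v)$.

For this $f$, at most $n-1-j+\rho(v)$ vertices of $G-c$ are not placed in $M(v)$. This number is exactly the red degree of $v$. So enough red neighbors of $v$ are unoccupied to receive the leaves adjacent to $c$, and we obtain a red $G$, a contradiction.
\end{proof}

Claims~\ref{degrees}--\ref{usefuldegree} give $1\le a\le k-\beta$. This is impossible if $\beta\ge k$, which proves part (1).

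For part (2), we have $k\ge 3$ and $a+b=k-\beta+1$. Thus
\[
1\le b\le k/2\quad\text{and}\quad a+\beta-1=k-b.
\]
We will find a blue wheel whose cycle uses $k-b$ vertices of $A$ and $2b$ edges inside $B$. Let $F_B$ be the blue graph on $B$. By Claim~\ref{degrees}, its minimum degree is at least $b$, and $\rho\le k$ on $B$.

Call $u\in A$ \emph{heavy} if more than $e(F_B)/100$ edges of $F_B$ have an end that is red to $u$. Each edge of $F_B$ is counted for at most $2k$ vertices $u$, so there are at most $200k$ heavy vertices. Since $A$ is $k$-red, only $O(k)$ vertices $v\in A$ have more than $k/100$ heavy vertices in $M(v)$. By Claim~\ref{manyuseful}, we can choose a useful vertex $v$ that is not heavy and has at most $k/100$ heavy vertices in $M(v)$.

By Claim~\ref{usefuldegree}, there are distinct vertices $u_1,\dots,u_{k-b}\in M(v)$, where $k-b\ge 2$. Take their indices cyclically, and let $B_i$ be the set of vertices of $B$ that are blue to $v$, $u_i$, and $u_{i+1}$. Then $|B_i|\ge|B|-3k$.

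Call $i$ \emph{open} if neither $u_i$ nor $u_{i+1}$ is heavy. If $i$ is open, then $B_i$ spans at least $0.97e(F_B)\ge 0.48b|B|$ blue edges. After the removal of any $4b$ vertices, it still spans at least $0.45b|B|$ blue edges. By Lemma~\ref{EG}, it then contains a blue path with $\min\{b,4\}$ edges.

There are at least $\max\{2,\lceil b/2\rceil\}$ open indices. Indeed, all $k-b$ indices are open if $k<100$, and at least $0.48k$ are open otherwise. We can therefore choose disjoint blue paths $P_i\subseteq B_i$, for some of the open indices $i$, with exactly $2b$ edges in total. For each remaining index, let $P_i$ be a single unused vertex of $B_i$. Then
\[
u_1P_1u_2P_2\cdots u_{k-b}P_{k-b}u_1
\]
is a blue cycle of length $2(k-b)+2b=2k$ in the blue neighborhood of $v$. This gives a blue $W_{2k}$, and the contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

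\bibitem{BSNM} E. T. Baskoro, Surahmat, S. M. Nababan, and M. Miller, On Ramsey numbers for trees versus wheels of five or six vertices, \emph{Graphs Combin.} 18 (2002), 717--721.

\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{Burr1982} S. A. Burr, P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau, and R. H. Schelp, Ramsey numbers for the pair sparse graph--path or cycle, \emph{Trans. Amer. Math. Soc.} 269 (1982), 501--512.

\bibitem{CZZ} Y. Chen, Y. Zhang, and K. Zhang, The Ramsey numbers $R(T_n,W_6)$ for $\Delta(T_n)\ge n-3$, \emph{Appl. Math. Lett.} 17 (2004), 281--285.

\bibitem{CZZ2} Y. Chen, Y. Zhang, and K. Zhang, The Ramsey numbers of trees versus $W_6$ or $W_7$, \emph{European J. Combin.} 27 (2006), 558--564.

\bibitem{CBTW} Z. Y. Chng, T. Britz, T. S. Tan, and K. B. Wong, The Ramsey numbers for trees of order $n$ with maximum degree at least $n-5$ versus the wheel graph of order nine, arXiv:2403.02593.

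\bibitem{EFRS82} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau, and R. H. Schelp, Graphs with certain families of spanning trees, \emph{J. Combin. Theory Ser. B} 32 (1982), 162--170.

\bibitem{EFRS89} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau, and R. H. Schelp, Multipartite graph--tree Ramsey numbers, \emph{Ann. New York Acad. Sci.} 576 (1989), 146--154.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi, and V. T. S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{GZ} A. G\"orlich and A. \.Zak, Sparse graphs of girth at least five are packable, \emph{Discrete Math.} 312 (2012), 3606--3613.

\bibitem{HB} Y. Hafidh and E. T. Baskoro, The Ramsey number for tree versus wheel with odd order, arXiv:1912.05772.

\bibitem{Hall} P. Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

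\bibitem{HZC} T. Huang, Y. Zhang, and Y. Chen, Minimum degree and sparse connected spanning subgraphs, arXiv preprint, 2025.

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy, and E. Szemer\'edi, Spanning trees in dense graphs, \emph{Combin. Probab. Comput.} 10 (2001), 397--416.

\bibitem{Kriv} M. Krivelevich, Embedding spanning trees in random graphs, \emph{SIAM J. Discrete Math.} 24 (2010), 1495--1500.

\bibitem{Li} E. Li, A resolution of Erd\H{o}s Problem 550 on tree versus complete multipartite Ramsey numbers, arXiv:2606.23659.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{ZC} Y. Zhang and Y. Chen, Trichotomy and $tK_m$-goodness of sparse graphs, arXiv preprint, May 2025.

\end{thebibliography}

\end{document}
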